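\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sat}{\operatorname{sat}_g}
\newcommand{\eps}{\varepsilon}

\title{How long can the $K_4$-free game last?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $K_4$-saturation game two players take turns adding edges to an initially empty graph on $n$ vertices, and neither may complete a $K_4$. Max wants the final graph to have many edges, and Mini wants it to have few. We prove that Mini can hold the final number of edges to $o(n^2)$. This decides whether the game is quadratic; we know of no earlier upper bound below the Tur\'an bound $n^2/3$. More precisely, for every $\eps>0$ Mini can ensure that after $O(n)$ moves at most $\eps n^2$ pairs are still legal. The proof carries an idea from Warnke's analysis of the random $K_4$-free process over to adversarial play.
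\end{abstract}

\section{Introduction}

The \emph{$H$-saturation game} starts with the empty graph on $n$ vertices. Two players, Max and Mini, alternately add an edge that does not create a copy of $H$, until no such edge remains. Max tries to maximize the final number of edges and Mini tries to minimize it. The outcome under optimal play is denoted by $\sat(n,H)$. The basic problem is to find its order of magnitude, and for non-bipartite $H$ the first question is whether it is quadratic.

F\"uredi, Reimer and Seress~\cite{FRS} introduced the case $H=K_3$ in 1991 as a variant of a game of Hajnal. They proved $\sat(n,K_3)=\Omega(n\log n)$, a bound that was recently improved in~\cite{New}. Bir\'o, Horn and Wildstrom~\cite{BHW} showed that $\sat(n,K_3)\le(26/121+o(1))n^2$. The general game was studied by Carraher, Kinnersley, Reiniger and West~\cite{CKRW} and by Hefetz, Krivelevich, Naor and Stojakovi\'c~\cite{HKNS}.

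Both extremes occur when a family of non-bipartite graphs is forbidden. Spiro~\cite{Spiro} proved that Max can force quadratically many edges if the family contains $C_3$ and $C_5$, while English et al.~\cite{English} found infinite families of odd cycles for which Mini can force linearly many. For $K_4$ we are not aware of any upper bound that improves on the trivial $n^2/3$.

If both players move at random, the game becomes the $H$-free process. Following work of Bollob\'as and Riordan~\cite{BR}, Osthus and Taraz~\cite{OT} and Bohman~\cite{Bohman}, Warnke~\cite{Warnke} determined the order of the final number of edges in the $K_4$-free process. He showed that an early graph of the process already has a triangle in every large set. This bounds all later neighbourhoods, however the remaining edges are chosen, which suggests that the same principle might be used against an opponent.

\subsection{Main result}

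Call a pair of vertices \emph{open} if it is a legal move. We show that Mini can decide the game within a linear number of moves. The identity of the first player does not matter.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C$ such that, for all large $n$, Mini has a strategy in the $K_4$-saturation game which leaves at most $\eps n^2$ open pairs once $Cn$ edges have been played or the game has ended.
\end{theorem}

Every edge played afterwards is one of these open pairs, so we obtain the following.

\begin{corollary}
$\sat(n,K_4)=o(n^2)$.
\end{corollary}

Our constants are enormous, and we do not determine the exact order of $\sat(n,K_4)$. The proof does not cover $K_r$ for $r\ge5$, which would require an iterated version of Lemma~\ref{lem:base}.

\subsection{Techniques}

Mini closes many pairs at once by joining both ends of an edge to a large set. Max can respond by joining one end to an edge with many common neighbours, so Mini needs vertices that are protected against this throughout the game.

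We take two ideas from~\cite{Warnke}. The main one is to plant a structure in every large set early on, so that $K_4$-freeness limits what any later edge can do. Here Mini plants a weighted graph in which every set of noticeable weight contains an edge. From then on the common neighbourhood of any edge has tiny weight. The second idea is to discard a few vertices with exceptional neighbourhoods, so that a single step has only a small effect.

Two further difficulties come from the opponent. First, Max can use vertices of intermediate degree, and Mini must cut these off cheaply. She closes a proportion $\Omega(1/(k\log k))$ of the open pairs in the $k$th of a sequence of stages, which is just enough. Second, she must build the planted structure while Max interferes. For this we combine a variant of Zykov's construction~\cite{Zykov} (see also~\cite{MTTW}), the sunflower lemma~\cite{ER}, and a knockout tournament in the spirit of the box game of Chv\'atal and Erd\H{o}s~\cite{CE}.

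\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:length} deduces Theorem~\ref{thm:main} from our main technical result, and Section~\ref{sec:basic} collects three elementary tools. The technical result is proved in Section~\ref{sec:technical}, apart from a construction that occupies Sections~\ref{sec:sources} and~\ref{sec:trees}.

\section{The $K_4$-free game: preliminaries and notation}\label{sec:prelim}

\subsection{Terminology and notation}

We write $G$ for the current graph on $[n]$, $N(v)$ for the neighbourhood of $v$, and $N[X]$ for the set $X$ together with all its neighbours. A non-adjacent pair is \emph{closed} if its common neighbourhood contains an edge, and open otherwise. A pair that is not open never becomes open. By convention $xx$ is not open.

A set is \emph{locked} if all its pairs are closed, so a locked set stays independent for ever. We use two consequences of $K_4$-freeness.
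\begin{itemize}
\item[(F1)] If $uu'$ is an edge or an open pair, then $N(u)\cap N(u')$ is independent.
\item[(F2)] If two adjacent vertices are both joined to all of a set $A$, then $A$ is locked.
\end{itemize}

A \emph{move} consists of an edge of Mini and the reply of Max. An edge \emph{touches} its ends, so a move touches at most four vertices. To \emph{saturate} $U$ against $W$, Mini plays open pairs between $U$ and $W$ until none is left. This takes at most $|U||W|$ moves, and no edge between $U$ and $W$ can be added later. To \emph{try} a pair means to play it if it is open, and otherwise to go straight to the next instruction. If the game ends, the remaining instructions are carried out formally, with no edges being played.

\subsection{Randomized strategies}

We fix an arbitrary deterministic strategy of Max and let Mini make random choices. The game is finite and has perfect information. Hence, if Mini can bound the expectation of some quantity against every such strategy, she also has a deterministic strategy achieving that bound. Throughout, $n$ is large compared with all other parameters.

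\section{Bounding the length of the $K_4$-free game}\label{sec:length}

Let $\sigma,\lambda,F$ be positive integers and let $0<\eta<1$. A set $\mathcal W$ of $\sigma$-tuples of distinct vertices is a \emph{$(\sigma,\lambda,\eta)$-battery of duration $F$} if the following holds in every later position $G_1$ with at most $\lambda n$ edges.

Let $B\ge1$, and let $X_1,\dots,X_\sigma\subseteq[n]$ be sets such that no vertex lies in more than $B$ of them. Let $T$ be the set of vertices that have at least $B$ neighbours in some $X_g$. Then Mini has a randomized strategy, called \emph{firing with threshold $B$}, which selects a tuple $(w_g)\in\mathcal W$ and has two properties.
\begin{itemize}
\item[(a)] It takes at most $Fn$ moves, and at most $5|T|+\eta n$ moves in expectation.
\item[(b)] There is a random variable $Y\ge0$ with $\EE Y\le\eta n$ such that, at every later time, the number of pairs $(x,g)$ with $x\in X_g$ and $xw_g$ not open is at most $B(Y+4t)$. Here $t$ is the number of edges that have been added to $G_1$.
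\end{itemize}

Thus each further edge does only $O(B)$ damage to the selected vertices. Our main technical result says that Mini can prepare batteries at the start of the game.

\begin{theorem}\label{thm:technical}
There is a function $F(\sigma,\lambda,\eta)$ with the following property. Let $0<\eta<1$, and let $D_k,B_k,\lambda_k,\lambda'_k$ be positive integers for $1\le k\le k_0$. In a number of moves independent of $n$, Mini can reach a graph that contains, for each $k$,
\begin{itemize}
\item[(i)] a $(D_k,\lambda_k,\eta)$-battery, and
\item[(ii)] for each tuple $(v_g)$ of that battery, a $(D_kB_k,\lambda_k',\eta)$-battery whose tuples $(w_{g,j})_{g\in[D_k],\,j\in[B_k]}$ all satisfy $w_{g,j}\in N(v_g)$.
\end{itemize}
The duration of each battery is the value of $F$ at its parameters.
\end{theorem}

We postpone the proof to Section~\ref{sec:technical} and first derive the main result.

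\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\eps\le1$ and set
\[
a=\eps/2001,\qquad \eta=a^2,\qquad D_k=\lceil 2k/a^2\rceil,\qquad B_k=2\lceil a^{-1}\log D_k\rceil .
\]
Since $D_kB_k=O(k\log(k+1))$, we can choose $k_0$ with
\begin{equation}\label{eq:diverge}
\sum_{k\le k_0}\frac{a^5}{2D_kB_k}>1 .
\end{equation}
Let $\lambda_1=1$, $\lambda'_k=\lambda_k+2F(D_k,\lambda_k,\eta)+2$ and $\lambda_{k+1}=\lambda_k'+2F(D_kB_k,\lambda'_k,\eta)+2$.

Mini builds the batteries of Theorem~\ref{thm:technical} and then plays $k_0$ stages. In stage $k$ write $D=D_k$, $B=B_k$, $m=\lfloor an/D\rfloor$ and $m'=\lfloor am/B\rfloor$. The stage has four steps.
\begin{enumerate}
\item She fires the battery in (i) with threshold $D$ and with all sets equal to $[n]$, obtaining $(v_g)$.
\item For each $g\in[D]$ she draws $m$ vertices $x$ one at a time, uniformly among those not yet drawn in this step, and tries $xv_g$. Let $X_g$ be the set drawn for $g$.
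\item She fires the corresponding battery in (ii) with threshold $B$ and sets $X_{g,j}=X_g$, obtaining $(w_{g,j})$.
\item For each $(g,j)$ she draws $m'$ vertices $x$ one at a time, uniformly among those of $X_g$ not yet drawn in this step, and tries $xw_{g,j}$. Let $X'_{g,j}$ be the set drawn.
\end{enumerate}
The graph has at most $\lambda_kn$ edges before Step 1 and at most $\lambda'_kn$ before Step 3, so both batteries can be fired. Let $t_1$ be the number of edges played in Steps 1 and 2, and $t_2$ the number played in Steps 3 and 4.

\emph{The length of a stage.} We show by induction that the expected number of edges at the start of stage $k$ is at most $kn$. In Step 1 we have $\EE|T|\le2kn/D\le a^2n$, and so
\[
\EE t_1\le2(6a^2+a)n\le4an .
\]
A vertex of the set $T$ in Step 3 is of one of three kinds.
\begin{itemize}
\item It had degree at least $D$ at the start of the stage. The expected number of these is at most $a^2n$.
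\item It had smaller degree, and at least $B/2$ of its neighbours at that time lie in one set $X_g$. For a given vertex this has probability at most $D(Dm/n)^{B/2}\le Da^{B/2}\le a^2$.
\item It received at least $B/2$ edges in Steps 1 and 2. There are at most $4t_1/B\le2at_1$ of these.
\end{itemize}
Hence $\EE|T|\le10a^2n$ in Step 3. As $DBm'\le a^2n$, we get $\EE t_2\le104a^2n$. In particular $\EE(t_1+t_2)\le n$, which completes the induction.

\emph{Failed attempts.} By (b), at the end of Step 2 the expected number of pairs $(x,g)$ with $xv_g$ not open is at most $D(a^2+16a)n\le17aDn$. Every draw is from at least $n/2$ vertices, so the expected number of failed attempts in Step 2 is at most $34a\cdot Dm$.

Likewise, at the end of Step 4 the expected number of triples $(x,g,j)$ with $x\in X_g$ and $xw_{g,j}$ not open is at most $417a^2Bn$. Every draw is from at least $m/2\ge an/(4D)$ vertices, so the expected number of failed attempts in Step 4 is at most $1668a\cdot DBm'$.

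The draws in Step 4 sample the sets $X_g$ independently of the outcome of Step 2. Therefore the expected number of vertices of $\bigcup X'_{g,j}$ that fail in either step is at most $2000a\cdot DBm'$.

\emph{Closed pairs.} Let $o_kn^2$ be the expected number of open pairs at the start of stage $k$. Each $X'_{g,j}$ is a uniformly random $m'$-set, independent of the position at that time. So these disjoint sets contain, in expectation, at least $DBm'(m'-1)o_k$ pairs that were then open. Two vertices of $X'_{g,j}$ that never fail have the edge $v_gw_{g,j}$ in their common neighbourhood, and a failing vertex lies in $m'-1$ of the pairs. Thus
\[
o_k-o_{k+1}\ge\frac{DBm'(m'-1)}{n^2}\,(o_k-2000a).
\]
If $o_k\ge2001a$, the right-hand side is at least $a^5/(2D_kB_k)$. The sequence $(o_k)$ is non-increasing and $o_1\le1$, so \eqref{eq:diverge} gives $o_{k_0+1}<2001a=\eps$. At most $\lambda_{k_0+1}n$ edges have been played by then, and the theorem follows.
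\end{proof}

\section{Basic combinatorial arguments}\label{sec:basic}

\subsection{Graphs with an edge in every heavy set}

We define graphs $Q_\ell$ and probability measures $\pi_\ell$ on their vertex sets. Let $Q_0$ be a single vertex and let $\gamma_0=1$. Given $Q_\ell$, choose $b\ge1$ with $(1-1/|V(Q_\ell)|)^b\le\gamma_\ell/4$, and let $t=\lceil2b/\gamma_\ell\rceil$.

The graph $Q_{\ell+1}$ consists of an independent \emph{top set} $[t]$ and one copy of $Q_\ell$ for each map $\varphi:[t]\to V(Q_\ell)$. Each $\tau\in[t]$ is joined to the vertex $\varphi(\tau)$ of copy $\varphi$. Under $\pi_{\ell+1}$ we take a uniform vertex of $[t]$ with probability $\gamma_\ell/2$, and otherwise a $\pi_\ell$-random vertex of a uniform copy. Put $\gamma_{\ell+1}=\gamma_\ell-\gamma_\ell^2/4$, so that $\gamma_\ell\to0$.

\begin{lemma}\label{lem:zykov}
Every independent set of $Q_\ell$ has $\pi_\ell$-measure at most $\gamma_\ell$.
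\end{lemma}

\begin{proof}
We use induction. An independent set of $Q_{\ell+1}$ with at least $b$ top vertices has measure at most $\gamma_\ell/2+(1-1/|V(Q_\ell)|)^b\le3\gamma_\ell/4$. Any other has measure at most $\gamma_\ell b/(2t)+(1-\gamma_\ell/2)\gamma_\ell$. Both bounds are at most $\gamma_{\ell+1}$.
\end{proof}

\subsection{Pairs that stay open}

Say that $w$ is \emph{free} for $x$ if $w\notin N[x]$ and $N(x)\cap N(w)$ is locked. In that case $xw$ is open, and it stays open until $x$ is touched or $w$ is joined to a neighbour of $x$.

\begin{lemma}\label{lem:free}
Let $x$ have degree at most $\Delta$, where $\Delta\ge2$. Let $w$ be a random vertex that lies in any given independent set of $G$ with probability at most $1/K$. Then $w$ fails to be free for $x$ with probability at most $\Delta^2/K$.
\end{lemma}

\begin{proof}
If $w$ is not free, then $w\in N[x]$, or $w\in N(u)\cap N(u')$ for some pair $uu'\subseteq N(x)$ that is not closed. By (F1), $w$ then lies in one of at most $1+\Delta+\binom{\Delta}{2}\le\Delta^2$ fixed independent sets.
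\end{proof}

\subsection{Cleaning up after Max}

If Max plays one edge for each of many disjoint sets, the next lemma finds sets on which he has had little effect.

\begin{lemma}\label{lem:clean}
For every $m$ there is $N$ such that the following holds. Let $U_1,\dots,U_N,\Lambda$ be disjoint vertex sets, and let $\mathcal E$ be a set of at most $N$ edges. Then there are $m$ of the sets $U_i$, and a set $\Lambda'\supseteq\Lambda$ disjoint from them with $|\Lambda'\setminus\Lambda|\le1$, such that:
\begin{itemize}
\item[(i)] if each chosen $U_i$ is enlarged by its $\mathcal E$-neighbours outside $\Lambda'$, the sets remain disjoint;
\item[(ii)] each chosen $U_i$ meets at most three edges of $\mathcal E$, of which at most one lies within $U_i\cup\Lambda'$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if it lies in $\Lambda$ or in at least $\sqrt N$ edges of $\mathcal E$. Discard the at most $2\sqrt N$ sets $U_i$ that contain a heavy vertex. For each remaining $i$, let $a_i$ count the edges meeting $U_i$ whose other end is heavy or in $U_i$, and let $b_i$ count the other edges meeting $U_i$. Then $\sum(2a_i+b_i)\le2N$. For large $N$, at least $N/3$ indices therefore satisfy $2a_i+b_i\le3$, and we keep only these.

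Two sets \emph{conflict} if an edge of $\mathcal E$ joins them or they share an $\mathcal E$-neighbour that is not heavy. Each set has at most $3(\sqrt N+1)$ conflicts, so there are $\sqrt N/10$ sets with no conflict among them. Each of these has at most one heavy $\mathcal E$-neighbour. For large $N$, either $m$ of them have the same heavy $\mathcal E$-neighbour $y$, or there are $m$ of them no two of which share one. Take $\Lambda'=\Lambda\cup\{y\}$ in the first case and $\Lambda'=\Lambda$ in the second.
\end{proof}

\section{Proof of the main technical result}\label{sec:technical}

\subsection{Proof idea}

Mini selects each $w_g$ at random from a copy of some $Q_\ell$. By Lemma~\ref{lem:free}, it is then free for most $x$. It remains to stop Max from joining $w_g$ to vertices of $T$.

Vertices of very large degree are few, so Mini saturates them against all candidates before choosing. She picks the meaning of ``very large'' at random, so that the range of degrees just below it is negligible. She then joins the remaining vertices of $T$ to both ends of an edge that lies in every $N(w_g)$. She does this in rounds, each of which handles a fixed proportion of them, and so the total cost is $O(|T|)$.

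\subsection{Formal setup}

Fix $\sigma,\lambda,\eta$ and let $J=\lceil8\lambda/\eta\rceil$. We define integers $1=\alpha_1<\dots<\alpha_{J+1}$ and, for each $j\in[J]$, a structure called a \emph{tree of scale $j$}. Given $\alpha=\alpha_j$, set
\[
R=\lceil16\log(8\alpha/\eta)\rceil,\qquad \lambda^*=\lambda+8R+2,\qquad \Delta=\lceil400\sigma R\alpha\lambda^*/\eta\rceil,\qquad K=\Delta^3 .
\]
Let $(Q,\pi)=(Q_\ell,\pi_\ell)$, where $\ell$ is least with $\gamma_\ell\le1/K$.

For a finite set $I$, an \emph{$I$-system} is a family of distinct vertices $\rho_q(i)$, with $q\in V(Q)$ and $i\in I$, such that $q\mapsto\rho_q(i)$ embeds $Q$ in $G$ for each $i$. The map $\rho_q$ is a \emph{row} with index set $I$.

A \emph{node} with index set $I$ consists of $K$ systems. The $h$th is an $(I\times[L_h])$-system, where
\[
\beta_1=1,\qquad L_h=K\beta_h,\qquad \beta_{h+1}=K|V(Q)||I|L_h .
\]
The rows of these systems are the \emph{options} of the node. A \emph{random option} is obtained by choosing $h\in[K]$ uniformly and then a row according to $\pi$.

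A tree of scale $j$ has $2R|V(Q)|$ levels of nodes, with a single node on level 1. Each option leads to a node on the next level or, from the last level, to a \emph{terminal}. A terminal consists of $\sigma$ disjoint copies $C_1,\dots,C_\sigma$ of $Q$. The levels are divided into blocks of $2R$ consecutive levels, one block for each $q\in V(Q)$. We require the following.
\begin{itemize}
\item[(B1)] Nodes on odd levels have a one-element index set. If an option $\rho$ of such a node has index set $I$, then it leads to a node with index set $I$, in which every vertex with index $(i,l)$ is adjacent to $\rho(i)$.
\item[(B2)] If $\rho$ is an option in block $q$, and $(C_g)$ is a terminal below it, then all vertices of $\rho$ are adjacent to all of $C_1(q),\dots,C_\sigma(q)$.
\end{itemize}
The \emph{tuples} of the tree are the sequences $(C_1(q),\dots,C_\sigma(q))$, for all terminals and all $q$. Let $W_j$ be the set of vertices in terminals. Its size is bounded in terms of the parameters, so we can choose $\alpha_{j+1}>\alpha_j$ with $\alpha_{j+1}\ge8\lambda|W_j|/\eta$. Finally, let $F(\sigma,\lambda,\eta)$ be the largest value of $4R+1$ over the $J$ scales.

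Theorem~\ref{thm:technical} follows at once from the next two lemmas.

\begin{lemma}\label{lem:battery}
If $G$ contains a tree of each scale $j\in[J]$, then their tuples form a $(\sigma,\lambda,\eta)$-battery of duration $F(\sigma,\lambda,\eta)$.
\end{lemma}

\begin{lemma}\label{lem:build}
In a number of moves independent of $n$, Mini can build any fixed finite list of trees and, for each of their tuples $(v_g)$, any fixed finite list of further trees in whose terminals each copy of $Q$ lies in a prescribed one of the sets $N(v_g)$.
\end{lemma}

Lemma~\ref{lem:build} is proved in Section~\ref{sec:trees}.

\subsection{Joining a set to a row}

Suppose that we are given a node with index set $I$, a set $U$ of vertices, and an index $i(c)\in I$ for each $c\in U$. Let $G'$ be the current graph. A \emph{joining step} runs as follows.

Mini chooses $h\in[K]$ uniformly, and saturates the vertices of $G'$-degree at least $\beta_{h+1}$ against the $h$th system. She then chooses a row $\rho$ of this system according to $\pi$. As long as some $c\in U$ not yet served forms an open pair with some $\rho(i(c),l)$, she \emph{serves} $c$ by playing this pair.

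\begin{lemma}\label{lem:join}
Suppose that the graph has at most $\lambda^*n$ edges throughout a joining step. Then the saturation takes at most $2\lambda^*n/K$ moves, and at least $(|U|-z)/4$ vertices are served, where $z\ge0$ is a random variable with $\EE z\le20\lambda^*n/\Delta$.
\end{lemma}

\begin{proof}
At most $2\lambda^*n/\beta_{h+1}$ vertices are saturated against a system with $\beta_{h+1}/K$ vertices, which gives the first claim. Let $z$ count the vertices $c\in U$ that are \emph{bad} in one of the following ways.
\begin{enumerate}
\item The degree of $c$ in $G'$ exceeds $\Delta$. There are at most $2\lambda^*n/\Delta$ such vertices.
\item The degree is at most $\Delta$, and $c$ has a $G'$-neighbour whose $G'$-degree lies in $[\beta_h,\beta_{h+1})$. This has probability at most $\Delta/K$.
\item The vertex $c$ is touched during the saturation. There are at most $8\lambda^*n/K$ such vertices.
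\item Neither 1 nor 3 applies, and when $\rho$ is chosen, $\rho(i(c),l)$ is not free for $c$ for at least half of the values $l$. By Lemma~\ref{lem:free} and Markov's inequality, this has probability at most $2\Delta^2/K$.
\item For at least half of the values $l$, the vertex $\rho(i(c),l)$ is joined during the step to a $G'$-neighbour of $c$ of $G'$-degree below $\beta_h$. An edge accounts for at most $2\beta_h$ pairs $(c,l)$, so there are at most $4\lambda^*n/K$ such vertices.
\end{enumerate}
These bounds give $\EE z\le20\lambda^*n/\Delta$.

Let $c$ be neither bad nor touched during the step. Each of its neighbours has been saturated against the system or has $G'$-degree below $\beta_h$. By 4 and 5, some pair $c\rho(i(c),l)$ is still open, so the step has not ended. Thus every vertex that is not bad is touched while Mini is serving, and each move touches at most four vertices.
\end{proof}

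\subsection{Proof of Lemma~\ref{lem:battery}}

Let $G_1$, $B$, $(X_g)$ and $T$ be as in the definition of a battery. Mini chooses $j\in[J]$ uniformly and uses the tree of scale $j$. She saturates the vertices of $G_1$-degree at least $\alpha_{j+1}$ against $W_j$. This takes at most $\eta n/4$ moves; call the resulting graph $G_2$.

She then chooses $q^*\in V(Q)$ according to $\pi$ and walks down the tree, taking a random option at every node. On reaching a terminal she selects $w_g=C_g(q^*)$. Outside block $q^*$ she plays no edges. In block $q^*$ the options are chosen by joining steps, arranged in $R$ rounds of two steps each.

Let $T_1$ consist of the vertices of $T$ with $G_1$-degree below $\alpha=\alpha_j$. The first step of round $r$ is applied to $T_r$. The second is applied to the vertices served in the first, where $i(c)$ is the index of the vertex to which $c$ was joined. The vertices served twice are \emph{sealed}, and the other vertices of $T_r$ form $T_{r+1}$. By (B1) and (B2), a sealed vertex is joined to both ends of an edge inside every $N(w_g)$. It is therefore never adjacent to any $w_g$.

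\emph{Property (a).} Each joining step takes at most $2n$ moves. So the strategy takes at most $(4R+1)n$ moves, and the graph never has more than $\lambda^*n$ edges.

Suppose that the two steps of round $r$ serve $s$ and $s'$ vertices, with error terms $z$ and $z'$ in Lemma~\ref{lem:join}. Then
\[
|T_{r+1}|=|T_r|-s'\le\tfrac{15}{16}|T_r|+z+z'\qquad\text{and}\qquad s+s'\le5s'+z' .
\]
The sum of all error terms has expectation at most $40R\lambda^*n/\Delta\le\eta n/(10\alpha)$. The values $s'$ sum to at most $|T|$, and the saturations in the joining steps take at most $4R\lambda^*n/K\le\eta n/4$ moves. This proves (a). We also obtain, conditionally on $j$,
\begin{equation}\label{eq:left}
\EE|T_{R+1}|\le(15/16)^Rn+\frac{\eta n}{10\alpha}\le\frac{\eta n}{4\alpha}.
\end{equation}

\emph{Property (b).} Let $Y$ count the vertices $x$ that are \emph{unsafe} in one of the following ways.
\begin{enumerate}
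\item In $G_2$, some $w_g$ is not free for $x$.
\item In $G_1$, some neighbour of $x$ has degree in $[\alpha_j,\alpha_{j+1})$.
\item In $G_1$, some neighbour of $x$ lies in $T_{R+1}$.
\end{enumerate}
Given $j$ and $G_2$, the terminal is independent of $q^*$. We may therefore condition on the terminal and apply Lemma~\ref{lem:free} to each $w_g$. This bounds the expected number of vertices of the first kind by $2\lambda^*n/\Delta+\sigma\Delta^2n/K\le\eta n/4$. For the second kind the bound is $2\lambda n/J\le\eta n/4$, and for the third it is $\eta n/4$ by \eqref{eq:left}. Hence $\EE Y\le\eta n$.

Suppose that $t$ edges have been added to $G_1$. Vertices that are unsafe or touched by these edges account for at most $B(Y+2t)$ pairs $(x,g)$. If $x\in X_g$ is any other vertex and $xw_g$ is not open, then $w_g$ has been joined, after $G_2$, to some $G_1$-neighbour $u$ of $x$. This $u$ was neither saturated against $W_j$ nor sealed. As $x$ is not unsafe, it follows that $u\notin T$, so $u$ has fewer than $B$ neighbours in $X_g$ in $G_1$. Each added edge thus accounts for at most $2B$ further pairs, and (b) follows. \qed

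\section{Sources of usable vertices}\label{sec:sources}

A \emph{source} is an independent set $S$ together with a locked set $A$, its \emph{kernel}, such that $A$ is joined to all of $S$ and every vertex outside $A$ has at most one neighbour in $S$. All pairs in a source are open. After further play, any set of untouched members is still a source with the same kernel. A set of isolated vertices is a source with empty kernel.

\subsection{A knockout tournament}

We call the centre of a star its \emph{root}. Stars need not be induced.

\begin{lemma}\label{lem:tournament}
For every $m\ge2$ there is $M$ such that the following holds. Given a source $S$ with kernel $A$ and $|S|\ge M$, Mini can within $M$ moves produce $m$ disjoint stars in $S$, each with $m$ leaves, and a locked set $A'\supseteq A$ disjoint from them with $|A'\setminus A|\le1$, such that:
\begin{itemize}
\item[(i)] every leaf is joined to all of $A'$, and no root has a neighbour in $A'\setminus A$;
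\item[(ii)] the sets $N[P]\setminus A'$, for the different stars $P$, are disjoint;
\item[(iii)] two leaves of one star are non-adjacent, and their common neighbours are exactly the root and the vertices of $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
We show by induction on $i$ that Mini can obtain any desired number of disjoint stars with leaves numbered $1,\dots,i$. They come with sets $Y_1,\dots,Y_i$ of size at most one, disjoint from $A$ and from the stars. With $\Lambda=A\cup Y_1\cup\dots\cup Y_i$, we require the following.
\begin{itemize}
\item[(T1)] The sets $U_P=N[P]\setminus\Lambda$ are disjoint.
\item[(T2)] The neighbourhood in $\Lambda$ of each root is $A$, and that of each $j$th leaf is $A\cup Y_j$.
\item[(T3)] In each star at most $4i$ pairs of leaves \emph{clash}, meaning that they are adjacent or have a common neighbour outside $\Lambda$ other than the root.
\item[(T4)] If $Y_j=Y_{j'}$ with $j<j'$, then $A\cup Y_j$ is locked.
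\end{itemize}
For $i=0$ take single members of $S$.

For the inductive step, start with $4N$ stars, where $N$ is large. Mini joins $N$ times two roots that have not yet been touched in this step. Such a pair is open, since its common neighbourhood is $A$. Call the two stars $P,P'$ a \emph{match}. Apply Lemma~\ref{lem:clean} to the sets $U=U_P\cup U_{P'}$ of the matches, the set $\Lambda$, and the $N$ replies of Max. Keep only the chosen matches.

In a given match, at most one reply meets $U$ and lies within $U\cup\Lambda'$. If this reply joins $\Lambda'$ to $U$, let $x$ be its end in $U$. If it lies within $U$, let $x$ be an end that is not a root. Name the stars so that $x\in U_P$, or arbitrarily if there is no such reply. The new star is $P'$ with the root of $P$ as leaf number $i+1$.

The only possible new edge between $\Lambda'$ and the new star ends at the new leaf. By the pigeonhole principle we may pass to many matches in which the new leaf has the same neighbourhood $Y_{i+1}$ in $\Lambda'\setminus A$. Then (T2) holds. A vertex of $\Lambda'$ outside $\Lambda\cup Y_{i+1}$ has no neighbour in a new star, so (T1) follows from Lemma~\ref{lem:clean}(i).

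Since $U_P$ and $U_{P'}$ are disjoint, every new clash involves a reply of Max. A reply within $U$ creates at most one clash. Indeed, $x$ is not in the new star, and its only possible earlier neighbour there is the new leaf. The replies leaving $U\cup\Lambda'$ number at most three. They end at vertices with no earlier neighbour in the new star, and so create at most three clashes. This gives (T3).

Finally, suppose that $Y_{i+1}=Y_j$ with $j\le i$. The root and the $j$th leaf of $P$ are adjacent, and both are joined to all of $A\cup Y_j$. So (T4) follows from (F2).

Now take $i$ large in terms of $m$. Choose $m$ stars in which the same pairs of leaf numbers clash. By (T3) and Tur\'an's theorem, there are at least $i/9$ numbers with no clash among them. Among these we find $m^2$ numbers $j$ whose sets $Y_j$ are either all equal or pairwise disjoint. In the first case let $A'=A\cup Y_j$, which is locked by (T4). In the second let $A'=A$. Give each star its own $m$ of these numbers and drop its other leaves. Then (i)--(iii) hold.
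\end{proof}

\subsection{Protected vertices}

\begin{lemma}\label{lem:protect}
For every $k$ there is $M$ such that, given a source $S$ with $|S|\ge M$ and a set $Z$ with $|Z|\le k$, Mini can within $M$ moves find $w\in S\setminus Z$ such that $N(w)\cap Z$ is independent for the rest of the game.
\end{lemma}

\begin{proof}
Mini first saturates $Z$ against itself, after which $G[Z]$ never changes. We discard the members of $S$ that lie in $Z$ or have been touched. Say that a vertex \emph{excludes} an edge of $G[Z]$ if it has a neighbour adjacent to both ends of that edge. Such a vertex can never itself be adjacent to both ends.

We show by induction on $t$ that Mini can either find $w$, or obtain an arbitrarily large source within $S$ whose members all exclude the same $t$ edges. Since $G[Z]$ has fewer than $k^2$ edges, this proves the lemma. The case $t=0$ is trivial.

Suppose that a source of size $m$ is wanted for $t+1$. Apply Lemma~\ref{lem:tournament} to a large source for $t$, and take $mk^2$ stars with more than $4mk^3$ leaves each. Mini saturates their roots against $Z$, using at most $mk^3$ moves. If the neighbourhood in $Z$ of some root is independent, that root is the required $w$.

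Otherwise there are $m$ roots that are adjacent to both ends of the same edge of $G[Z]$. This edge is not among the $t$ already excluded. Choose from each of these $m$ stars a leaf that was not touched during the saturation. These leaves form a source with kernel $A'$, and they exclude $t+1$ common edges.
\end{proof}

\subsection{Sources inside neighbourhoods}

\begin{lemma}\label{lem:base}
For every $m$, Mini can reach, in a number of moves depending only on $m$, a graph $G_0$ containing $m$ disjoint stars with $m$ leaves each and a set $H$ of at most two other vertices, such that:
\begin{itemize}
\item[(i)] the sets $N[P]\setminus H$, for the different stars $P$, are disjoint;
\item[(ii)] the roots form a source $S_0$ with kernel contained in $H$;
\item[(iii)] the leaves of the star with root $v$ form a source $S_v$ with kernel contained in $H\cup\{v\}$.
\end{itemize}
\end{lemma}

\begin{proof}
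Apply Lemma~\ref{lem:tournament} with a large parameter to a set of isolated vertices, so that $A=\emptyset$ and $|A'|\le1$. Mini then chooses $N$ times a star that has not been touched since the tournament, and joins two of its leaves. If the root is $v$, the common neighbourhood of these leaves is the independent set $A'\cup\{v\}$, so the move is legal. By (F2) it locks $A'\cup\{v\}$.

Apply Lemma~\ref{lem:clean} to the sets $N[P]\setminus A'$ of these $N$ stars, taken at the end of the tournament, with $\Lambda=A'$ and the $N$ replies of Max. Let $H=\Lambda'$. The chosen stars satisfy (i), and each of their roots has at most one neighbour in $H$. Keep $m$ stars whose roots have the same neighbourhood in $H$. A set with at most one vertex is locked, so (ii) holds. In each star at most eight leaves have been touched since the tournament. Keeping $m$ of the others gives (iii), with kernel $A'\cup\{v\}$.
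\end{proof}

\section{Building the trees}\label{sec:trees}

In this section we prove Lemma~\ref{lem:build}. Mini starts by applying Lemma~\ref{lem:base}, with $m$ to be chosen at the end. Edges of $G_0$ are \emph{old}, and later edges are \emph{new}. From now on a source means $S_0$ or one of the sets $S_v$. The \emph{core} of $S_0$ is $H$, and that of $S_v$ is $H\cup\{v\}$.

Mini selects vertices from the sources one at a time, and selects from $S_v$ only after she has selected $v$. A member $u$ of a source is \emph{fresh} if it has not been selected and no new edge touches a vertex of $N_{G_0}[u]$ outside the core. The fresh members form a source in the current graph, and a new edge spoils the freshness of at most two members of each source.

All bounds below on the numbers of moves and selections are independent of $m$. Taking $m$ large therefore ensures that every source always has enough fresh members.

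\subsection{Attaching one vertex}

A \emph{cell} is a tuple of selected vertices. Its \emph{load} is the sum, over its vertices, of the number of new edges at that vertex. A \emph{stock} is a family of disjoint cells of the same length in which corresponding entries come from the same source.

We use the sunflower lemma~\cite{ER} in the following form. For all $c$ and $M$, every sufficiently long list of sets of size at most $c$ contains $M$ sets whose pairwise intersections all equal the same set, the \emph{heart}.

\begin{lemma}\label{lem:attach}
For all $p,c,M$ there is $M^*$ such that the following holds. Suppose that we are given a source $S$ and at most $p$ disjoint stocks, each with at least $M^*$ cells of load at most $c$. Suppose that in some of these stocks an entry is marked. Then within $M^*$ moves Mini can select a vertex $w\in S$ and retain $M$ cells of each stock, all of load at most $c+8p$, such that $w$ is joined to the marked entry of every retained cell that has one.
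\end{lemma}

\begin{proof}
Call the present moment \emph{time zero}. In each marked stock pass to a large subfamily in which the sets of new neighbours of the marked vertices form a sunflower. Let $Z$ be the union of the hearts, the core of $S$, and the cores of the sources of the marked entries. Then $|Z|\le pc+p+3$. Discard the cells that meet $Z$.

At time zero a vertex outside $Z$ is adjacent to at most two marked vertices of any one stock: to at most one by an old edge, and to at most one by a new edge.

Mini applies Lemma~\ref{lem:protect} to $Z$ and the members of $S$ that are fresh at time zero, and selects the resulting vertex $w$. The number of moves this takes depends only on $p$ and $c$. Call a cell \emph{spoiled} if it has been touched since time zero, or if its marked vertex is adjacent to a vertex $y\notin Z$ for which $wy$ has been played since time zero. Each edge played spoils at most four cells of each stock.

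We claim that $wx$ is open whenever $x$ is the marked vertex of an unspoiled cell. First note that $w$ and $x$ are not the root and a leaf of the same star, in either order. Indeed, $x$ is not in the core of $S$, and the root of a source containing $x$ was selected before time zero. By Lemma~\ref{lem:base}, $w$ and $x$ are therefore non-adjacent in $G_0$ and have no common $G_0$-neighbour outside $Z$. They are still non-adjacent, since $x$ is untouched.

Now suppose that $y\notin Z$ is a common neighbour of $w$ and $x$. The edge $wy$ is not new, because $w$ was fresh at time zero and the cell is unspoiled. So $y\in N_{G_0}(w)$, and by freshness no new edge touched $y$ before time zero. As $x$ has not been touched since then, $xy$ is old as well, a contradiction. Hence $N(w)\cap N(x)\subseteq N(w)\cap Z$. This set is independent, and the claim follows.

Mini next sets aside $2M$ untouched cells in each unmarked stock. She then joins $w$, one cell at a time, to the marked vertices of $2M$ unspoiled cells in each marked stock. This is possible if the subfamilies were large enough in terms of $p,c,M$. At most $4Mp$ edges are played in this last phase, and only they increase the loads of the chosen cells. In each stock, at least $M$ of the $2M$ chosen cells therefore gain load at most $8p$.
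\end{proof}

\subsection{Building a system}

A \emph{job} is a procedure for Mini that acts on $\sigma\ge0$ disjoint stocks and has the following property. For each $c$ there is $f(c)$ such that the procedure can be completed with at most $f(c)$ moves and selections whenever each stock has at least $f(c)$ cells of load at most $c$. The function $f$ may not depend on $m$, on the position, or on which sources are involved. Performing a fixed number of jobs in succession, each on its own so far untouched cells, is again a job.

\begin{lemma}\label{lem:job}
Let $\ell\ge0$, let $(S_i)_{i\in I}$ be a finite family of sources, and mark an entry in each of $\sigma$ stocks. Suppose that a job $\mathcal J(\rho)$ is given for each possible row $\rho$ with $\rho(i)\in S_i$, all with the same function $f$. Then the following is a job: build an $I$-system for $Q_\ell$ whose vertices with index $i$ lie in $S_i$, and for each of its rows $\rho$ carry out $\mathcal J(\rho)$ on cells whose marked entries are joined to all vertices of $\rho$.
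\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, apply Lemma~\ref{lem:attach} once for each $i\in I$ and then run the given job.

Suppose that the statement holds for $Q_\ell$, with bound $f_\ell$ at load $c$. Let $[t]$ be the top set of $Q_{\ell+1}$, let $p=|V(Q_\ell)|^t$, and let $M$ be large. Mini runs the job for $Q_\ell$ a total of $2pM$ times. Regard each resulting system as a cell. These cells have total load at most $8pMf_\ell$, so at least $pM$ of them have load at most $8f_\ell$. Split $pM$ such cells into $p$ stocks of size $M$, indexed by the maps $\varphi:[t]\to V(Q_\ell)$. In addition, for each $\tau\in[t]$ reserve $M$ untouched cells from each of the $\sigma$ given stocks.

Mini now applies Lemma~\ref{lem:attach} to these $p+t\sigma$ stocks once for each $(\tau,i)\in[t]\times I$, obtaining a vertex $\rho_\tau(i)\in S_i$. For this application we mark the entry $(\varphi(\tau),i)$ in stock $\varphi$, and the given entry in the stocks reserved for $\tau$. The other stocks are unmarked. All loads stay at most
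\[
c'=\max\{c,8f_\ell\}+8(p+t\sigma)t|I| ,
\]
which does not depend on $M$. So we may choose $M$ large enough that each stock ends with at least $5t(f(c')+1)$ cells.

The rows $\rho_\tau$, together with one remaining cell from each stock $\varphi$, form an $I$-system for $Q_{\ell+1}$. The jobs for the rows inside these cells have already been done. Mini finishes by running $\mathcal J(\rho_\tau)$ for each $\tau$ in turn, on cells reserved for $\tau$ that the preceding runs have not touched.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:build}}

We first show that Mini can build a tree in whose terminals each copy $C_g$ lies in a prescribed source $S^{(g)}$.

By Lemma~\ref{lem:job}, with no stocks and $|I|=1$, she can build a copy of $Q$ in any source within $f$ moves, for some constant $f$. She builds $2M$ copies in each $S^{(g)}$. Their total load is at most $8M\sigma f$, so for each $g$ she obtains a stock of $M$ copies of load at most $8\sigma f$. This bound on the load does not depend on $M$.

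Working upwards from the terminals, we see that building the part of the tree below any option is a job on $\sigma$ such stocks. For a terminal, Mini just chooses one cell from each stock. For a node in block $q$, she marks the entry $q$ and applies Lemma~\ref{lem:job} to each of the $K$ systems in turn. Here $\mathcal J(\rho)$ is the job of building the part below $\rho$. On odd levels all vertices are taken from $S_0$. On an even level, reached by an option $\rho$, the vertices with index $(i,l)$ are taken from $S_{\rho(i)}$.

The choice of sources gives (B1), and Lemma~\ref{lem:job} gives (B2). Building the whole tree is thus a job, and Mini can complete it if $M$ is large enough.

Mini builds the first list of trees with every $S^{(g)}$ equal to $S_0$. For each of their tuples $(v_g)$ she then builds the further trees, using the source $S_{v_g}\subseteq N(v_g)$ for those copies of $Q$ that must lie in $N(v_g)$. The total number of moves and selections after $G_0$ is bounded independently of $m$ and $n$. Choosing $m$ sufficiently large completes the proof of Lemma~\ref{lem:build}, and hence of Theorems~\ref{thm:technical} and~\ref{thm:main}. \qed

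\begin{thebibliography}{99}
\small

\bibitem{BHW} C.~Bir\'o, P.~Horn and D.~J.~Wildstrom, An upper bound on the extremal version of Hajnal's triangle-free game, \emph{Discrete Appl. Math.} 198 (2016), 20--28.

\bibitem{Bohman} T.~Bohman, The triangle-free process, \emph{Adv. Math.} 221 (2009), 1653--1677.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, Constrained graph processes, \emph{Electron. J. Combin.} 7 (2000), R18.

\bibitem{CKRW} J.~M.~Carraher, W.~B.~Kinnersley, B.~Reiniger and D.~B.~West, The game saturation number of a graph, \emph{J. Graph Theory} 85 (2017), 481--495.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{English} S.~English, T.~Masa\v{r}\'ik, G.~McCourt, E.~Meger, M.~S.~Ross and S.~Spiro, Linear bounds for cycle-free saturation games, arXiv:2108.05295.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

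\bibitem{FRS} Z.~F\"uredi, D.~Reimer and \'A.~Seress, Hajnal's triangle-free game and extremal graph problems, \emph{Congr. Numer.} 82 (1991), 123--128.

\bibitem{HKNS} D.~Hefetz, M.~Krivelevich, A.~Naor and M.~Stojakovi\'c, On saturation games, \emph{European J. Combin.} 51 (2016), 315--335.

\bibitem{MTTW} M.~Marin, S.~Thomass\'e, N.~Trotignon and R.~Watrigant, A structural description of Zykov and Blanche Descartes graphs, arXiv:2410.06917.

\bibitem{OT} D.~Osthus and A.~Taraz, Random maximal $H$-free graphs, \emph{Random Structures Algorithms} 18 (2001), 61--82.

\bibitem{Spiro} S.~Spiro, Saturation games for odd cycles, \emph{Electron. J. Combin.} 26(4) (2019), P4.11.

\bibitem{Warnke} L.~Warnke, When does the $K_4$-free process stop?, \emph{Random Structures Algorithms} 44 (2014), 355--397; arXiv:1007.3037.

\bibitem{Zykov} A.~A.~Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

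\bibitem{New} \emph{An improved lower bound for Hajnal's triangle-free game}, preprint, arXiv:2612.15973 (2026).

\end{thebibliography}

\end{document}
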